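# Minimal harmonic measure in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_n(\mathbb Z^d)$ be the infimum of the positive values taken by the harmonic measures of $n$-point subsets of $\mathbb Z^d$. Cai, Procaccia and Zhang found its exact decay rate in the plane and left the rate open for $d\ge3$. We prove that for every $d\ge4$,
$$\lambda_d^{-n+cn^{(d-1)/d}}\le \mathcal M_n(\mathbb Z^d)\le \lambda_d^{-n+Cn^{(d-1)/d}},\qquad \lambda_d=d+\sqrt{d^2-1},$$
and we describe the sets that come close to the infimum. The rate differs from the one suggested by the planar answer. The reason is an obstruction detected by the signed matrix from Huang's proof of the sensitivity conjecture. For $d=3$ we determine the exponent up to a factor $8/7$. We also prove a conjecture of Cai, Kozma, Procaccia and Zhang on sets with a prescribed minimal separation.

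## 1. Introduction

This paper asks how well $n$ points of $\mathbb Z^d$ can hide one of their number from a random walk without cutting it off altogether.

Let $\mathbb P_x$ be the law of a simple random walk $(S_k)$ started at $x$, and let $\tau_A$ be its hitting time of a finite set $A$. The harmonic measure of $A$ is
$$\mathbb H_A(y):=\lim_{|x|\to\infty}\mathbb P_x(S_{\tau_A}=y\mid\tau_A<\infty),\qquad y\in A .$$
By translation invariance, its least positive value over $n$-point sets is
$$\mathcal M_n(\mathbb Z^d):=\inf\{\mathbb H_A(\mathbf 0):\ \mathbf 0\in A,\ |A|=n,\ \mathbb H_A(\mathbf 0)>0\}.$$

Extreme values of harmonic measure control the models that it drives. Kesten [7] used the largest value to bound the growth of diffusion limited aggregation. Calvert, Ganguly and Hammond [5] needed the smallest positive value to prove collapse in harmonic activation and transport. They showed that $\mathcal M_n(\mathbb Z^2)\ge e^{-Cn\log n}$ and conjectured that a spiral tunnel is asymptotically extremal. Cai, Kozma, Procaccia and Zhang [3] proved $e^{-Cn}\le\mathcal M_n(\mathbb Z^d)\le e^{-cn}$ for all $d\ge2$. Cai, Procaccia and Zhang [4] then proved the spiral conjecture in the form
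$$\mathcal M_n(\mathbb Z^2)=(2+\sqrt3)^{-2n+\Theta(\sqrt n)},\tag{1.1}$$
along with analogues for the triangular and hexagonal lattices. As recorded in [4, Section 1.1], this left open the following question.

> *At what exponential rate does $\mathcal M_n(\mathbb Z^d)$ decay when $d\ge3$?*

The proof of (1.1) uses loops surrounding planar clusters. It also uses the possibility of deleting a vertex at bounded cost, which fails for $d\ge3$ by [3, Theorem 1].

Still, (1.1) suggests an answer. Each step of a tunnel of width one costs the walk a factor $\lambda_d:=d+\sqrt{d^2-1}$, the larger root of $\lambda+\lambda^{-1}=2d$. A tunnel vertex needs $2d-2$ neighbors in $A$, and a point of $A$ can serve $2d$ tunnel vertices. This allows a tunnel of length $\frac d{d-1}n$, which the planar spiral attains. Our main result shows that this prediction fails for every $d\ge3$, and gives the correct rate for every $d\ge4$.

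**Theorem 1.** *For every $d\ge4$ there are $C_1>c_1>0$ such that, for all sufficiently large $n$,*
$$\lambda_d^{-n+c_1n^{(d-1)/d}}\le\mathcal M_n(\mathbb Z^d)\le\lambda_d^{-n+C_1n^{(d-1)/d}}.\tag{1.2}$$
*For $d=3$ the upper bound still holds, and $\mathcal M_n(\mathbb Z^3)\ge\lambda_3^{-8n/7-Cn^{3/4}}$.*

**Remark 1.1.** Any $c_1<1$ works. The exact rate for $d=3$ is not determined here. The local inequality behind (1.2) is false in that dimension, because five of the eight vertices of a cube can form an induced path.

### 1.1. Structure of minimizing sets

Sets that nearly attain the infimum are essentially the wall of one thin, tightly folded tunnel. Write $\partial P$ for the set of vertices outside $P$ with a neighbor in $P$. A *unit cube* is a translate of $\{0,1\}^d$.

**Theorem 2.** *Let $d\ge4$, $|A|=n$ and $s\ge n^{(d-1)/d}$, and suppose $0<\mathbb H_A(\mathbf 0)\le\lambda_d^{-n+s}$. Then there is an induced path $P\subset A^c$ starting next to $\mathbf 0$ such that:*

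1. *$\big||P|-n\big|\le Cs$ and $|A\triangle\partial P|\le Cs$;*
2. *the projection of $A$ to each coordinate hyperplane has at most $Cs$ points;*
3. *all but $Cs$ of the unit cubes meeting $A\cup P$ have exactly half of their vertices in $A$ and half in $P$.*

Tunnels disappear if the points of $A$ are kept apart. Define $\mathcal M^\sigma_n(\mathbb Z^d)$ like $\mathcal M_n(\mathbb Z^d)$, but over sets whose points have mutual graph distances at least $\sigma$.

**Theorem 3.** *Let $d\ge3$, $n\ge2$, $\sigma\ge3$ and $\xi:=n^{1/d}\sigma^{1-d/2}$. Then*
$$cn^{-1}e^{-C\xi}\le\mathcal M^\sigma_n(\mathbb Z^d)\le Cn^{-1}e^{-c\xi}.$$

This proves both parts of [3, Conjecture 3]. It also identifies the threshold asked for there: $\mathcal M_n^\sigma$ is of order $1/n$ exactly when $\sigma$ is at least of order $n^{2/(d(d-2))}$.

**Conventions.** From now on $d\ge3$ and $\lambda=\lambda_d$. The positive constants $c,C$ depend only on $d$ and may change from line to line.

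## 2. Proof outline of Theorem 1

For the upper bound, we arrange parallel columns in a checkerboard pattern and join them into a tunnel of length $n-O(n^{(d-1)/d})$.

For the lower bound we must treat arbitrary sets, whose complements may contain dead ends, wide corridors and large rooms. We remove no points from $A$ and work with shortest paths in $A^c$.

**Find a point from which escape is cheap.** An isoperimetric argument shows that among any $(2n)^{d/(d-1)}$ accessible vertices, one has escape probability at least $\exp(-Cn^{1/(d-1)})$. It remains to bound the length $m$ of a shortest path leading to such a vertex.

**Count along lines.** On a coordinate line, two consecutive points of $A$ either form an edge or enclose a segment of $A^c$. There are at most $dn-dn^{(d-1)/d}$ such pairs in total. A shortest path of length $m$ meets more than $(d-1)m$ maximal segments of $A^c$, and few of them are infinite. This already gives the bound $\frac d{d-1}n$, up to a lower-order error.

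**Find one more pair for each step.** Where the corridor around the path is wide, we find further segments. Where it is thin, Huang's matrix [6] yields as many edges inside $A$ as there are parallel edges of the path. For $d\ge4$ these two sources together supply $m$ more pairs, which brings the bound down to $n$.

### 2.1. Organization of the paper

Section 3 collects notation and tools. Section 4 proves the upper bounds in Theorem 1. Section 5 proves the lower bounds assuming Lemma 5.1 and Proposition 5.2, which are established in Sections 6 and 7. Section 8 proves Theorems 2 and 3.

## 3. Preliminaries

### 3.1. Basic notation for the lattice

Fix a finite nonempty set $A$.

- **Lines.** A *line* is a set $x+\mathbb Ze_j$. Let $\pi_j$ be the projection that forgets coordinate $j$. The number of lines meeting a finite set $F$ is $\Lambda(F):=\sum_j|\pi_jF|$. The Loomis–Whitney inequality $|F|^{d-1}\le\prod_j|\pi_jF|$ (see [9]) and the AM–GM inequality give
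$$\Lambda(F)\ge d|F|^{(d-1)/d}.\tag{3.1}$$
At least $2\Lambda(F)$ edges join $F$ to its complement.

- **Solid edges and runs.** Vertices of $A^c$ are *open*. An edge is *solid* if both endpoints lie in $A$, and $E(A)$ is the number of solid edges. A *run* is a maximal interval of open vertices in a line, together with the direction of that line. Let $R_{\rm fin}(A)$ be the number of finite runs. If a line contains $k\ge1$ points of $A$, each of the $k-1$ gaps between them is a solid edge or a finite run. Summing over lines,
$$d|A|=E(A)+R_{\rm fin}(A)+\Lambda(A).\tag{3.2}$$

- **Geodesics.** A *geodesic* is a shortest open path between its endpoints. It has two properties.

  **(G1)** It is induced: only consecutive vertices are adjacent.

  **(G2)** If two of its vertices are joined by an open path whose length is their $\ell^1$ distance, then the geodesic joins them using the same steps, possibly in another order.

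### 3.2. Properties of the random walk

Put $u(x):=\mathbb P_x(\tau_A=\infty)$. This function vanishes on $A$, is harmonic on $A^c$, is less than $1$, and tends to $1$ at infinity. It is positive exactly on the infinite component of $A^c$. Adjacent open vertices satisfy $u(y)\ge u(x)/2d$. By [8, Section 6.5],
$$\mathbb H_A(y)=\frac{\mathrm{Es}_A(y)}{\mathrm{cap}(A)},\qquad \mathrm{Es}_A(y):=\frac1{2d}\sum_{x\sim y}u(x),\qquad c\le\mathrm{cap}(A)\le|A|.\tag{3.3}$$

As in [4], an open vertex is *free* if it has at least three open neighbors. The next lemma is a version of the traversal estimates of [4, Sections 3.3 and 7].

**Lemma 3.1.** *There is $b=b(d)>1$ such that every geodesic $(x_0,\dots,x_r)$ with $f$ free interior vertices satisfies $u(x_0)\ge\frac12b^f\lambda^{-r}u(x_r)$.*

*Proof.* Let $q_i=u(x_i)$, $q_{-1}=0$ and $g_i=q_i-\lambda^{-1}q_{i-1}$. Harmonicity gives $q_{i+1}+q_{i-1}\le(\lambda+\lambda^{-1})q_i$, that is, $g_{i+1}\le\lambda g_i$. If $x_i$ is free, a third neighbor contributes at least $q_i/2d\ge g_i/2d$, so $g_{i+1}\le(\lambda-\frac1{2d})g_i$.

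Define $b$ by $\lambda/b=\lambda-\frac1{2d}$. Since $\lambda/b>1$, every $g_i$ is at most $\lambda^rb^{-f}q_0$. Hence $q_r=\sum_{i=0}^r\lambda^{i-r}g_i\le2\lambda^rb^{-f}q_0$. ∎

### 3.3. Huang's matrix

Following Huang [6], set
$$H_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H_k=\begin{pmatrix}H_{k-1}&I\\I&-H_{k-1}\end{pmatrix}.$$
Then $H_k$ is a symmetric signing of the adjacency matrix of $\{0,1\}^k$, and $H_k^2=kI$ by induction.

**Lemma 3.2.** *Let $\mathcal E,\mathcal S,\mathcal U\subset\{0,1\}^k$, and suppose every neighbor of a member of $\mathcal E$ lies in $\mathcal S\cup\mathcal U$. Suppose the $\mathcal U\times\mathcal E$ submatrix of the adjacency matrix has operator norm less than $\sqrt k$. Then $\varphi\mapsto(H_k\varphi)|_{\mathcal S}$ is injective on functions supported in $\mathcal E$. In particular $|\mathcal S|\ge|\mathcal E|$.*

*Proof.* For $\varphi\ne0$, the function $H_k\varphi$ is supported in $\mathcal S\cup\mathcal U$ and has Euclidean norm $\sqrt k\|\varphi\|$. Inserting signs cannot increase the norm of a nonnegative matrix. So the restriction of $H_k\varphi$ to $\mathcal U$ has norm less than $\sqrt k\|\varphi\|$. ∎

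We will use that the adjacency matrix of a finite path has norm less than $2$, and at most $\sqrt2$ if the path has at most three vertices.

## 4. Proof of the upper bounds in Theorem 1

Write vertices as $(i,y,t)\in\mathbb Z\times\mathbb Z^{d-2}\times\mathbb Z$, and call $i$ the *slab* and $t$ the *height*. We let the columns grow longer from slab to slab, which leaves room to join their ends.

Let $L\ge2$, and let $y_1,\dots,y_{2M}$ be a Hamiltonian path of $\{1,\dots,2L\}^{d-2}$. Let $\chi:\mathbb Z^{d-2}\to\{1,\dots,5^{d-2}\}$ number the residue classes modulo $5$, and put $K=2\cdot5^{d-2}+2$.

List the pairs $(i,k)$ with $1\le i\le L$, $1\le k\le2M$ and $k\equiv i\pmod2$ slab by slab, with $k$ increasing for odd $i$ and decreasing for even $i$. To each two consecutive pairs we attach a *link* at some height $t$. The sign of $t$ alternates along the list.

- **(a)** If the pairs are $(i,k-1)$ and $(i,k+1)$, in either order, the link consists of the three vertices $(i-1,y_l,t)$ with $l=k-1,k,k+1$, where $|t|=Ki+2\chi(y_k)$.
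- **(b)** If they are $(i-1,k\pm1)$ and $(i,k)$, the link is the single vertex $(i-1,y_k,t)$, where $|t|=Ki$.

The *column* of $(i,k)$ is the vertical segment over $(i,y_k)$ between the heights of its two links. The first and last columns have only one link. We put their other ends on the opposite side of height $0$, at $|t|=K$ and $|t|=K(L+1)$ respectively.

Thus both ends of a column in slab $i$ satisfy $Ki\le|t|\le K(i+1)$. Only the final end of the last column in that slab has $|t|>K(i+1)-2$.

**Lemma 4.1.** *The union $P$ of the columns and links is an induced path. With $V_L:=M\sum_{i=1}^L(2Ki+1)$, we have $|P|\ge V_L$ and $|\partial P|\le V_L+CL^{d-1}$.*

*Proof.* Distinct columns are nonadjacent by parity.

All links have even heights, so links at different heights are nonadjacent. Two distinct links at the same height are of type (a), and their middle vertices are congruent modulo $5$. They are therefore at distance at least $3$.

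A link in slab $i-1$ has $|t|\ge Ki$, so it is far from the columns of slab $i-2$. In type (a) it is at distance at least $2$ from all columns of slab $i-1$. In type (b) it touches only the final end of the last one. Finally, the link vertex $(i-1,y_l,t)$ has a single neighbor in slab $i$. If $l\equiv i$, this neighbor is the intended end of a column. Otherwise it lies in no column. Hence $P$ is an induced path.

Each slab has $M$ columns, so $|P|\ge V_L$. All but $O(L^{d-1})$ vertices of $\partial P$ are horizontal neighbors of columns and have the form $(i,y_k,t)$ with $1\le i\le L$. Such a vertex has $k\not\equiv i$ and $|t|\le K(i+2)$. There are at most $V_L+4KML=V_L+O(L^{d-1})$ of them. ∎

Note that $V_L=2^{d-3}KL^d+O(L^{d-1})$. For large $n$ we can therefore choose $L$ so that $P=(p_1,\dots,p_r)$ satisfies
$$|\partial P|\le n,\qquad r\ge n-Cn^{(d-1)/d}.$$
Prolong the last column beyond $p_r$ to an infinite ray $p_{r+1},p_{r+2},\dots$. This ray meets $\partial P$ only at $p_{r+1}$. Let $A$ consist of $p_1$, the set $\partial P\setminus\{p_{r+1}\}$, and enough vertices off $P$ and the ray to make $|A|=n$.

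Then $u(p_1)=0$ and $u(p_2)>0$, and $u(p_{k+1})=2d\,u(p_k)-u(p_{k-1})$ for $2\le k\le r$. By induction $u(p_{k+1})\ge\lambda u(p_k)$, so $u(p_2)\le\lambda^{1-r}$. Now (3.3) gives
$$0<\mathbb H_A(p_1)\le C\lambda^{-r}\le\lambda^{-n+C_1n^{(d-1)/d}}.\qquad∎$$

## 5. Proof of the lower bounds in Theorem 1

Let $|A|=n$ and $\mathbb H_A(\mathbf 0)>0$. Choose $x_0\sim\mathbf 0$ with $u(x_0)>0$, and put $h:=\lceil n^{d/(2d-2)}\rceil$.

**Step 1: find a point from which escape is cheap.** The following lemma is proved in Section 6.

**Lemma 5.1.** *If $B\subset\{u>0\}$ is finite and $|B|\ge(2n)^{d/(d-1)}$, then $\max_Bu\ge\exp(-Cn^{1/(d-1)})$.*

Let $B_\rho$ be the set of vertices joined to $x_0$ by an open path of length at most $\rho$. Fix the least $\rho$ with $|B_\rho|\ge(2n)^{d/(d-1)}$, so that $|B_{\rho-1}|\le Ch^2$. Take a geodesic $(x_0,\dots,x_r)$, with $r\le\rho$, to a maximizer of $u$ in $B_\rho$. Let $f$ be the number of its free interior vertices. By (3.3) and Lemmas 3.1 and 5.1,
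$$\mathbb H_A(\mathbf 0)\ge\frac{u(x_0)}{2dn}\ge b^f\lambda^{-r-Ch}.\tag{5.1}$$

**Step 2: bound the length of the geodesic.** For a geodesic $\eta$, let $R(\eta)$ be the number of runs containing a vertex of $\eta$ or a neighbor of one. Put $\theta_d=1$ for $d\ge4$ and $\theta_3=8/7$. The main estimate of the paper, proved in Section 7, is the following.

**Proposition 5.2.** *For every finite $A$ and every geodesic $\eta$ of length $m$,*
$$R(\eta)+E(A)\ge dm/\theta_d .$$

We claim that
$$r\le\theta_d\big(n-\Lambda(A)/d\big)+Ch.\tag{5.2}$$
Since $\Lambda(A)\le dn$, we may assume $m:=r-h-1\ge0$. Let $\eta=(x_0,\dots,x_m)$.

An infinite run counted by $R(\eta)$ meets $B_{m+1}$, so it has at least $h$ vertices in $B_{m+h}\subset B_{\rho-1}$. Each open vertex lies in $d$ runs. Hence there are at most $d|B_{\rho-1}|/h\le Ch$ such infinite runs. By Proposition 5.2 and (3.2),
$$dm/\theta_d\le R_{\rm fin}(A)+E(A)+Ch=dn-\Lambda(A)+Ch,$$
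which proves (5.2).

**Step 3: conclusion.** Combining (5.1), (5.2) and (3.1),
$$\mathbb H_A(\mathbf 0)\ge\lambda^{-\theta_dn+\theta_dn^{(d-1)/d}-Ch}.$$
For $d\ge4$ we have $h=O(n^{2/3})=o(n^{(d-1)/d})$. For $d=3$ we have $h=O(n^{3/4})$. Both lower bounds follow. ∎

**Remark 5.3.** Let $F$ be finite and connected, and take $A=\partial F$. All runs meeting $F$ are finite. So for $d\ge4$, Proposition 5.2, (3.1) and (3.2) show that any two vertices of $F$ are joined within $F$ by a path of length at most $|\partial F|-|\partial F|^{(d-1)/d}$. By Lemma 4.1, this is optimal up to the constant in the second term.

## 6. Escape from a large set

We prove Lemma 5.1 by growing level sets of $u$, in the manner of the resistance estimate of Benjamini and Kozma [2].

For $0<t<1$, the set $D_t:=\{u\le t\}$ is finite and contains $A$. Suppose that $W:=|D_t|^{(d-1)/d}\ge2n$. At least $2dW$ edges leave $D_t$, and at most $2dn\le dW$ of them start in $A$. Summing the harmonicity of $u$ over $D_t\setminus A$ gives
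$$\sum_{\substack{x\in D_t\setminus A,\ y\notin D_t\\x\sim y}}\big(u(y)-u(x)\big)=\sum_{\substack{x\in D_t\setminus A,\ a\in A\\x\sim a}}u(x)\le2dnt.$$
The left side has at least $dW$ terms, all positive. At most $dW/2$ of them exceed $4nt/W$. The remaining terms involve at least $W/4$ distinct vertices $y$. Thus
$$|\{u\le t'\}|\ge|D_t|+W/4,\qquad\text{where } t':=t(1+4n/W).\tag{6.1}$$

Start from $t_0=\max_Bu$, so that $B\subset D_{t_0}$. Set $t_{k+1}=t_k'$ for as long as $t_k<1$. By (6.1), $|D_{t_k}|^{1/d}\ge n^{1/(d-1)}+ck$ for all such $k$. Either some $t_k$ is at least $1$, or $|D_{t_k}|\to\infty$, which forces $t_k\to1$. In both cases
$$\log\frac1{t_0}\le\sum_{k\ge0}\frac{4n}{(n^{1/(d-1)}+ck)^{d-1}}\le Cn^{1/(d-1)}.\qquad∎$$

## 7. Length of a geodesic

This section proves Proposition 5.2. Fix a geodesic $\eta=(x_0,\dots,x_m)$.

By (G2), a run that meets $\eta$ does so in a straight subpath, which has one more vertex than edges. Each vertex of $\eta$ lies in $d$ runs and each edge in one. Hence exactly $d(m+1)-m$ runs meet $\eta$. Call the other runs counted by $R(\eta)$ *side runs*, and let $R'$ be their number. Then
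$$R(\eta)\ge(d-1)m+R'.\tag{7.1}$$

**Definition 7.1.** A *corner* is an interior vertex of $\eta$ whose two edges in $\eta$ are perpendicular. An edge of $\eta$ is *short* if both endpoints are corners.

A *leak* is a pair $(\epsilon,v)$, with $\epsilon$ an edge of $\eta$ and $v$ a lattice unit vector perpendicular to $\epsilon$, such that $\epsilon+v$ has an open endpoint but no endpoint on $\eta$. Let $N$ be the number of leaks, and $N'$ the number of leaks with $\epsilon$ short.

We will see that leaks reduce the guaranteed number of solid edges but create enough side runs to compensate.

### 7.1. Counting side runs

**Lemma 7.2.** $4R'\ge(d-2)N+N'$.

*Proof.* For each leak $(\epsilon,v)$, choose an endpoint $x$ of $\epsilon$ with $x+v$ open, taking a non-corner whenever possible. The leak sends tokens to runs through $x+v$ by two rules.

1. It sends one token in each coordinate direction perpendicular both to $v$ and to all edges of $\eta$ at $x$.
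2. If $x$ is a corner, it also sends one token in the direction of $\epsilon$, or two tokens if $\epsilon$ is short.

Rule 1 gives $d-2$ tokens if $x$ is not a corner, and at least $d-3$ otherwise. So at least $(d-2)N+N'$ tokens are sent.

*Only side runs receive tokens.* Suppose a receiving run contains a vertex of $\eta$. As $x+v\notin\eta$, this vertex is $x+v+tw$, with $t\ge1$ and $w$ a unit vector along the run. By (G2), $\eta$ reaches it from $x$ by one step $v$ and $t$ steps $w$. The first step is not $v$, so it is $w$. This is impossible under Rule 1.

Under Rule 2 it forces $\epsilon=\{x,x+w\}$, since $x$ is a corner. The vertex $x+w+v$ is open, and it is not on $\eta$ because $(\epsilon,v)$ is a leak. So the second step is also $w$. Then $x+w$ is a non-corner with $x+w+v$ open, contradicting the choice of $x$.

*A side run receives at most four tokens.* Let $J$ be a side run in direction $e_k$. Split $\eta$ into *blocks* by deleting its edges that are not parallel to $e_k$. A block adjacent to $J$ projects under $\pi_k$ to a neighbor of the point $\pi_kJ$.

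Let $x_i$ and $x_l$ be the first and last vertices of $\eta$ adjacent to $J$. Travelling through $J$ shows that $l-i\le|(x_l-x_i)\cdot e_k|+2$. So at most two of the intervening edges are not parallel to $e_k$, and at most three consecutive blocks are involved. Two consecutive blocks have adjacent projections, so by parity they cannot both be adjacent to $J$. Thus at most two blocks are adjacent to $J$.

Consider the leaks that send tokens to $J$ and whose chosen vertex lies in a given block. Their vector $v$ is determined by the block. There are three cases.

- If the block is a single vertex, only Rule 1 applies, at most once for each of the at most two edges there.
- If it is a single edge, only Rule 2 applies, to at most one leak.
- If it is longer, only Rule 2 applies, and only to its two end edges. Neither is short.

So each block contributes at most two tokens. ∎

### 7.2. Counting solid edges

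For a unit cube $Q$ and a direction $j$, let $\mathcal C=\mathcal C(Q,j)$ be the set of edges of $Q$ parallel to $e_j$. Two members of $\mathcal C$ are *neighbors* if they differ by a unit translation. This makes $\mathcal C$ a copy of $\{0,1\}^{d-1}$. Let $\mathcal S\subset\mathcal C$ be the set of solid members. By (G1), no two edges of $\eta$ are neighbors in $\mathcal C$.

Call $x_i$ a *hook* if the four steps from $x_{i-2}$ to $x_{i+2}$ are $w_1,w_2,w_3,-w_1$ for some mutually perpendicular unit vectors $w_1,w_2,w_3$. This happens whenever $x_{i-2},\dots,x_{i+2}$ lie in a unit cube and the first and last of these steps are parallel.

**Lemma 7.3.** *If $d\ge4$, then $E(A)\ge m-N/2-N'/8$.*

*Proof.* Fix $(Q,j)$. Let $\mathcal E$ be the set of edges $\epsilon\in\mathcal C$ of $\eta$ that have no leak $(\epsilon,v)$ with $\epsilon+v\in\mathcal C$. Let $\mathcal U$ be the set of non-solid neighbors of members of $\mathcal E$.

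Each member of $\mathcal U$ contains a vertex $x_i$ of $\eta$, and only one by (G1). Again by (G1), its neighbors in $\mathcal E$ are among $x_{i-2}x_{i-1}$ and $x_{i+1}x_{i+2}$. Give this member the label $i$, and give $x_lx_{l+1}\in\mathcal E$ the label $l+\frac12$. All labels are distinct, and a member of $\mathcal U$ and a neighboring member of $\mathcal E$ have labels differing by $\frac32$. Hence the bipartite graph $\Gamma$ between $\mathcal E$ and $\mathcal U$ is a disjoint union of paths.

If $d\ge5$, then $2\le\sqrt{d-1}$, so Lemma 3.2 gives $|\mathcal S|\ge|\mathcal E|$. The same holds for $d=4$ if no member of $\mathcal U$ has two neighbors in $\mathcal E$, since the components of $\Gamma$ then have at most three vertices.

*The remaining case.* Let $d=4$ and suppose $|\mathcal S|<|\mathcal E|$. Then some member of $\mathcal U$ has two neighbors in $\mathcal E$, and its vertex $x_i$ is a hook. Write the vertices of $Q$ as $(z,t)$, where $z\in\{0,1\}^3$ names a member of $\mathcal C$ and $t\in\{0,1\}$. By symmetry we may assume that $x_{i-2},\dots,x_{i+2}$ are
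$$(000,0),\quad(000,1),\quad(010,1),\quad(011,1),\quad(011,0).$$
Since $\Gamma$ has no cycle, $001\in\mathcal S$. By (G1), $(110,1)\notin\eta$. Members of $\mathcal E$ are never neighbors, so $\mathcal E\subset\{000,011,101\}$.

- If $|\mathcal E|=2$, then $\mathcal S=\{001\}$ and $100,111\in\mathcal U$. Thus $x_{i-3}=(100,0)$ and $x_{i+3}=(111,0)$. Their common neighbor $(110,0)$ lies in $A$, because $\eta$ is a geodesic. Since $110\notin\mathcal S$, the neighbor $(110,1)$ of $x_i$ is open.

- If $|\mathcal E|=3$, then $100$ and $111$ are not both in $\mathcal U$, since $\Gamma$ would contain a hexagon. So one of them is solid, $|\mathcal S|=2$, and the other lies in $\mathcal U$. The latter has two neighbors in $\mathcal E$, so it contains a second hook, either $x_{i-3}=(100,0)$ or $x_{i+3}=(111,0)$. Since $110\notin\mathcal S$, either the neighbor $(110,1)$ of $x_i$ or the neighbor $(110,0)$ of the second hook is open.

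In both cases $|\mathcal S|=|\mathcal E|-1$. Moreover, we have found a hook $x_l$ and an open vertex $x_l+v\in Q$, with $v$ perpendicular to all four steps of that hook. By (G1), $(x_lx_{l+1},v)$ is a leak, and its edge is short. This leak determines $j$, the direction of $x_{l+1}x_{l+2}$. It also determines $Q$, the only unit cube containing $x_{l-1},\dots,x_{l+2}$ and $x_l+v$. So the remaining case occurs for at most $N'$ pairs $(Q,j)$.

Now sum over $(Q,j)$. Every edge lies in $2^{d-1}$ unit cubes, and the square $\epsilon\cup(\epsilon+v)$ of a leak lies in $2^{d-2}$. Therefore
$$2^{d-1}E(A)\ge2^{d-1}m-2^{d-2}N-N'.\qquad∎$$

**Lemma 7.4.** *If $d=3$, then $E(A)\ge\frac58m-\frac14(N+N')$.*

*Proof.* Here $\mathcal C$ is a $4$-cycle. Let $\mathcal E$ now be the set of edges of $\eta$ in $\mathcal C$ with a solid neighbor in $\mathcal C$. Then $|\mathcal S|\ge|\mathcal E|$, unless $\mathcal E$ consists of two opposite members with a non-solid common neighbor.

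In that case $|\mathcal S|=|\mathcal E|-1$, and the two edges are joined by an open path of length two. As $\eta$ is a geodesic, they are the first and last edges of a hook. This hook determines $(Q,j)$.

Two consecutive vertices cannot both be hooks, since the five steps $w_1,w_2,w_3,-w_1,-w_2$ would violate (G1). So there are at most $m/2$ hooks, and summing over $(Q,j)$ gives
$$4E(A)\ge\sum_\epsilon(4-q_\epsilon)-m/2.$$
Here $q_\epsilon$ is the number of unit cubes containing the edge $\epsilon$ of $\eta$ in which it has no solid neighbor.

We have $q_\epsilon=o_1o_2$, where $o_1,o_2\le2$ count the non-solid unit translates of $\epsilon$ along the two perpendicular axes. Let $n_\epsilon$ be the number of leaks at $\epsilon$. By (G1), the number of these translates that meet $\eta$ is at most the number of corners in $\epsilon$.

If $\epsilon$ is not short, then $q_\epsilon\le o_1+o_2\le1+n_\epsilon$. If it is short, then $o_1+o_2\le2+n_\epsilon$, which gives $q_\epsilon\le1+2n_\epsilon$. Hence $\sum_\epsilon q_\epsilon\le m+N+N'$, and the lemma follows. ∎

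### 7.3. Proof of Proposition 5.2

For $d\ge4$, Lemmas 7.2 and 7.3 give $R'+E(A)\ge m$. For $d=3$, Lemmas 7.2 and 7.4 give $R'+E(A)\ge\frac58m$. By (7.1), $R(\eta)+E(A)$ is at least $dm$ in the first case and $\frac{21}8m=3m/\theta_3$ in the second. This completes the proof of Proposition 5.2 and of Theorem 1. ∎

## 8. Near-minimizers and separated sets

### 8.1. Proof of Theorem 2

Let $P=(x_0,\dots,x_r)$ be the geodesic from Section 5. Since $h\le Cs$, the hypothesis together with (5.1) and (5.2) gives
$$|r-n|+f+\Lambda(A)\le Cs.$$
This proves (2) and the first half of (1). An open vertex of $\partial P$ is adjacent to an endpoint or a free vertex of $P$. Hence $|\partial P\setminus A|\le Cs$, and so $|\partial P|\le|P|+Cs$.

For a unit cube $Q$, apply Lemma 3.2 with $k=d\ge4$, $\mathcal E=\mathcal U=P\cap Q$ and $\mathcal S=\partial P\cap Q$. Since $P\cap Q$ induces a disjoint union of paths,
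$$|\partial P\cap Q|\ge|P\cap Q|.\tag{8.1}$$
The differences in (8.1) sum to $2^d(|\partial P|-|P|)$. So $|\partial P|\ge|P|\ge n-Cs$, which completes (1). It also follows that (8.1) is strict for at most $Cs$ cubes.

Suppose equality holds in (8.1) and $Q$ meets $P\cup\partial P$. Let $X$ be the space of functions supported in $P\cap Q$. The injection of Lemma 3.2 is now onto, so $X+H_dX$ is the space of all functions supported in $(P\cup\partial P)\cap Q$. This space is invariant under $H_d$, because $H_d^2=dI$. Thus $(P\cup\partial P)\cap Q$ is closed under adjacency in $Q$, and so equals $Q$. Discarding the cubes that meet $A\triangle\partial P$ gives (3). ∎

### 8.2. Proof of Theorem 3

Put $T=\sigma^d$ and $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$. Let $p_t$ be the transition kernel of the continuous-time walk with generator $\Delta$. We use the following standard facts (see [1, 8]).

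1. $p_t(x,y)\le C(1+t)^{-d/2}e^{-c|x-y|/\sqrt{1+t}}$. Also $p_t(x,y)\ge ct^{-d/2}$ when $t\ge1$ and $|x-y|\le2\sqrt t$.
2. If $g\ge0$, $\Delta g\ge0$ and $r\ge1$, then $g(y)\le Cr^{-d}\sum_{|z-y|\le r}g(z)$.
3. If $w$ vanishes at infinity, then $\|w\|_{2d/(d-2)}^2\le C\sum_{x\sim y}(w(x)-w(y))^2$.
4. $\mathbb P_x(\tau_F<\infty)=\sum_{a\in F}G(x,a)\mathrm{Es}_F(a)$, where the Green function $G(x,y)$ is comparable to $(1+|x-y|)^{2-d}$.

**Lower bound.** Let $A\ni\mathbf 0$ have $n$ points and separation $\sigma\ge3$. Define $g=u$ off $A$ and $g=\mathrm{Es}_A$ on $A$. Any two neighbors of a point of $A$ are joined by an open path of length at most $4$. Hence $0<g<1$, and $\Delta g=Vg$ for a function $V$ with $0\le V\le C\mathbf 1_{\partial A}$.

We first apply the usual logarithmic energy estimate to $w=-\log g$. Sum $V=\Delta g/g$ over the finite set $\{g\le t\}$. Edges leaving this set contribute positively. An edge $xy$ inside it contributes $g(x)/g(y)+g(y)/g(x)-2\ge(w(x)-w(y))^2$. Letting $t\uparrow1$,
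$$\sum_{x\sim y}(w(x)-w(y))^2\le Cn.\tag{8.2}$$

A ball of radius $r$ contains at most $C(1+r^d/T)$ points of $\partial A$. So Fact 1 gives
$$\sum_yp_t(x,y)V(y)\le C\big((1+t)^{-d/2}+T^{-1}\big),$$
and the integral of the right side over $[0,T]$ is bounded.

Let $|z-x|\le2\sqrt T$, and consider the walk bridge from $x$ to $z$ of duration $T$. By Fact 1, its law at time $t$ is at most $Cp_t(x,\cdot)$ for $t\le T/2$, and at most $Cp_{T-t}(z,\cdot)$ for $t\ge T/2$. So the integral of $V$ along the bridge has bounded expectation. The Feynman–Kac formula, Jensen's inequality and Fact 2 now give
$$g(x)\ge cT^{-d/2}\sum_{|z-x|\le2\sqrt T}g(z)\ge c\,g(y)\qquad\text{whenever }|y-x|\le\sqrt T.$$

Thus $w$ changes by at most $C$ over distance $\sqrt T$. If $s:=w(\mathbf 0)$ exceeds a large constant, then $w\ge s/2$ on a ball of radius $cs\sqrt T$. Fact 3 and (8.2) then give $s^2(s\sqrt T)^{d-2}\le Cn$, that is, $s\le C\xi$. In all cases $\mathbb H_A(\mathbf 0)\ge g(\mathbf 0)/n\ge cn^{-1}e^{-C\xi}$.

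**Upper bound.** Let $F\subset\sigma\mathbb Z^d$ have $k$ points. For $a\in F$ we have $\sum_{x\in F}G(x,a)\le C(1+k^{2/d}\sigma^{2-d})$. Summing Fact 4 over $x\in F$ gives
$$\mathrm{cap}(F)\ge\frac{ck}{1+k^{2/d}\sigma^{2-d}}.\tag{8.3}$$

Let $A$ consist of $n$ points of $\sigma\mathbb Z^d$ closest to $\mathbf 0$. Then $\mathrm{cap}(A)\ge cn/(1+\xi^2)$, and $A$ contains every point of $\sigma\mathbb Z^d$ in the ball of radius $c\xi\sqrt T$ about $\mathbf 0$.

A box of side $2\sqrt T$ inside this ball contains on the order of $T^{(d-2)/2}$ points of $A$. By (8.3), their capacity has the same order. By Fact 4, a walk from the center of the box hits them with probability at least $c$. From distance $C\sqrt T$, with $C$ large, this probability is at most $c/2$. So with probability at least $c/2$ the walk hits $A$ before moving a distance $C\sqrt T$.

Leaving the ball takes at least $c\xi-C$ successive moves of this size. By the strong Markov property, $\mathrm{Es}_A(\mathbf 0)\le Ce^{-c\xi}$. Hence $\mathbb H_A(\mathbf 0)\le C(1+\xi^2)n^{-1}e^{-c\xi}$, which gives the upper bound after adjusting the constants. ∎
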